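\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{question}{Main Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Interpolation without degeneration]{Interpolation for Brill--Noether space curves without degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vogt's theorem that Brill--Noether space curves of degree $d$ pass through $2d$ general points, with two exceptions. Any further exception would lie on a surface whose adjoint series contradicts the Brill--Noether theorem or the Hodge index theorem.
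\end{abstract}

\maketitle

\section{Introduction}

This note gives a direct route to the known answer to the following question. We work over $\cc$.

\begin{question}
How many general points of $\pp^3$ can be prescribed on a curve of degree $d$ and genus $g$ with general moduli?
\end{question}

We recall the setting, which comes from classical Brill--Noether theory; see \cite[\S1]{lv} for references. Assume throughout that
\[\rho = 4d-3g-12 \geq 0.\]
The Hilbert scheme of smooth, connected, nondegenerate curves of degree $d$ and genus $g$ in $\pp^3$ then has exactly one component $W_{d,g}$ that dominates $M_g$. It has dimension $4d$, and its members are called \defi{Brill--Noether curves}. (One can equally use the corresponding component of the space of stable maps, which is birational to $W_{d,g}$.)

Let $\cC \to W_{d,g}$ be the universal curve and $\cC^k$ its $k$-fold fiber product. The question asks for the largest $k$ such that
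\[\ev_k \colon \cC^k \to (\pp^3)^k\]
is dominant. The source has dimension $4d+k$ and the target has dimension $3k$, so this number is at most $2d$.

\begin{thm}[Vogt \cite{vogt}]\label{main}
The maximum number of general points of $\pp^3$ on a Brill--Noether curve of degree $d$ and genus $g$ is $2d$, unless $(d,g)$ is $(5,2)$ or $(6,4)$. In those two cases it is $9$.
\end{thm}

Both exceptional curves have $h^0(\O_C(2)) = 2d+1-g = 9$. Each therefore lies on a quadric, and cannot contain $10$ general points.

Partial results were obtained by Perrin \cite{perrin}, by Stevens \cite{stevens} for canonical curves, and by Atanasov \cite{atanasov} for $d \geq g+3$. Vogt's proof starts from Larson's theorem \cite{larson} that $H^1(N_C(-2))=0$ for all but six pairs $(d,g)$. It then uses Atanasov's result, and separate constructions for $(7,5)$ and $(8,6)$. Larson and Vogt \cite{lv} later solved the problem in every $\pp^r$ and every characteristic. The nonexceptional cases also follow by combining the semistability of $N_C$, proved by Coskun, Larson and Vogt \cite{clv}, with Raynaud's theorem on bundles of rank two \cite{raynaud}. Each of these three proofs rests on an induction through reducible curves, together with an analysis of its base cases.

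Our proof uses none of these results, and involves no degeneration or induction. We suppose that the curves pass through too few points, and study a surface that accounts for the failure. We will count points on both curves and surfaces.

\begin{defin}
A \defi{family} in a variety $Y$ is a smooth projective morphism $\cX \to B$ with connected fibers over an irreducible variety, together with a morphism $\Phi \colon \cX \to Y$. The $k$-fold fiber product $\cX^k$ over $B$ is then irreducible. The family \defi{passes through $k$ general points} if the induced map $\ev_k \colon \cX^k \to Y^k$ is dominant.
\end{defin}

The surface exists for arbitrary families of smooth space curves.

\begin{prop}\label{surface}
Let $W$ be an irreducible subvariety of the Hilbert scheme of smooth connected curves in $\pp^3$. Let $n$ be the largest number of general points through which its universal family passes, and suppose that $\dim W \geq 2n+2$. Then for very general $[C] \in W$, the inclusion of $C$ factors as
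\[C \hookrightarrow X \xrightarrow{\ \phi\ } \pp^3,\]
where $X$ is a smooth projective surface, $\phi$ is birational onto its image, and $H = \phi^*\O(1)$ satisfies
\begin{equation}\label{bounds}
h^0(C, N_{C/X}) \geq \dim W - n \qquad \text{and} \qquad h^0(X, K_X+4H) \geq n.
\end{equation}
\end{prop}

For Brill--Noether curves, the two bounds are almost never compatible.

\begin{prop}\label{numerics}
Let $W = W_{d,g}$ and $4 \leq n < 2d$. If a very general $[C] \in W$ admits a factorization as above satisfying \eqref{bounds}, then $(d,g,n)$ is $(5,2,9)$ or $(6,4,9)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n \leq 2d$ be the maximum. A nondegenerate curve contains four noncoplanar points. The group $\mathrm{PGL}_4$ preserves $W_{d,g}$ and is transitive on such quadruples, so $n \geq 4$. If $n < 2d$, then $\dim W_{d,g} = 4d \geq 2n+2$, and the two propositions show that $(d,g)$ is $(5,2)$ or $(6,4)$ and that $n=9$. Conversely, we have seen that $n \leq 9 < 2d$ for these two pairs.
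\end{proof}

The two remaining sections prove the two propositions. Besides Riemann--Roch, generic smoothness and resolution of surface singularities, they use three standard theorems.
\begin{itemize}
\item \emph{The Brill--Noether theorem} \cite{gh}. Every line bundle $L$ on a general curve of genus $g$ satisfies $h^0(L)\,h^1(L) \leq g$.
\item \emph{The vanishing theorem} \cite[Theorem 4.3.1]{pag}. If $D$ is a nef and big divisor on a smooth projective surface $X$, then $H^i(K_X+D) = 0$ for $i>0$.
\item \emph{The Hodge index inequality} \cite[Theorem 1.6.1]{pag}. Nef divisors $D$ and $E$ on such a surface satisfy $D^2 E^2 \leq (D \cdot E)^2$.
\end{itemize}

The closest precedent for our method is the work of Shen \cite{shen} on rational curves in Fano threefolds of Picard number one. He studies a curve with unbalanced normal bundle through the surface swept out by its deformations with some points held fixed. That idea is his, and Proposition \ref{surface} is a version of the construction in arbitrary genus. We carry it out with a sequence of independent generic points, a device familiar from model theory. The use of adjoint divisors to detect subvarieties carrying too many curves is the theme of Geometric Manin's Conjecture; see for example \cite{lrt}. Our contribution is to obtain the two bounds \eqref{bounds} in every genus, and to show that they suffice for Theorem \ref{main}.

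\begin{rem}
Vogt also states her result for the normal bundle $N_C$ of a general Brill--Noether curve, and that form follows at once. By the Gieseker--Petri theorem \cite{gieseker} we have $h^1(N_C)=0$, and so $h^0(N_C) = 4d$. Let $D \subset C$ consist of $2d$ general points. By generic smoothness, $\ev_{2d}$ is dominant if and only if $H^0(N_C) \to N_C|_D$ is surjective, that is, if and only if $h^0(N_C(-D)) = h^1(N_C(-D)) = 0$. The first vanishing persists when points are added to $D$, and the second when points are removed. Thus $N_C$ satisfies interpolation, in the sense of \cite{vogt}, exactly when $(d,g) \neq (5,2), (6,4)$.
\end{rem}

\section{Construction of the Surface}

Throughout this section $W$ and $n$ are as in Proposition \ref{surface}, $\cC \to W$ is the universal curve, $d$ is the degree of its fibers, and
\[m = \dim W - 2n \geq 2.\]
We will find a surface $S \supset C$ such that the curves of $W$ lying in $S$ pass through $n+m$ general points of $S$. Both bounds in \eqref{bounds} then come from the following lemma. Its proof is the classical argument with the characteristic map; compare \cite[\S1]{clm}.

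\begin{lem}\label{sections}
Let $(\cX \to B, \Phi)$ be a family in $Y$ with fibers of dimension $r$, where $B$ and $Y$ are smooth and $\dim Y = r+1$. Let $X_0$ be a fiber on which $\Phi$ is generically finite. If the family passes through $k$ general points, then
\[h^0(X_0, K_{X_0} - \Phi^*K_Y) \geq k.\]
\end{lem}

\begin{proof}
Let $(b; x_1, \dots, x_k) \in \cX^k$ be general. By generic smoothness, the differential of $\ev_k$ is surjective at this point, and $d\Phi$ is injective on each $T_{x_i}X_b$. Given $v \in T_bB$, lift it locally to a section $\tilde v$ of $T_{\cX}|_{X_b}$, and consider
\[\sigma_v \colon \textstyle\bigwedge^r T_{X_b} \to \Phi^* \bigwedge^{r+1} T_Y, \qquad \xi_1 \wedge \dots \wedge \xi_r \mapsto d\Phi(\tilde v) \wedge d\Phi(\xi_1) \wedge \dots \wedge d\Phi(\xi_r).\]
Two lifts differ by a vector field tangent to $X_b$, which does not affect this expression. So $\sigma_v$ is a global section of $K_{X_b} - \Phi^*K_Y$.

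Since $d(\ev_k)$ is surjective, we can choose $v$ and its lifts at $x_1, \dots, x_k$ so that their images under $d\Phi$ are any $k$ prescribed vectors. Hence the sections $\sigma_v$ take arbitrary values at these $k$ points. This proves the inequality on a general fiber, and semicontinuity gives it on $X_0$.
\end{proof}

To keep track of which choices are general, we use generic points. Fix a countable algebraically closed subfield $F_0 \subset \cc$ over which $W$ is defined. Let $F \supset F_0$ be another such subfield, and $x$ a complex point of a variety defined over $F$. The \defi{locus} of $x$ over $F$ is the smallest closed subset defined over $F$ that contains $x$. It is irreducible, of dimension $\trdeg F(x)/F$. We call $x$ \defi{generic in $V$ over $F$} if this locus is $V$; a very general point of $V$ has this property. A dominant morphism of irreducible varieties over $F$ sends generic points to generic points. Conversely, a morphism over $F$ whose image contains a generic point is dominant.

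Let $c = [C]$ be generic in $W$ over $F_0$. Fix $\ell > \max(d^2, \dim W)$, and let $(p_1, \dots, p_\ell)$ be generic in $C^\ell$ over $\overline{F_0(c)}$. By additivity of transcendence degree, $(c; p_1, \dots, p_\ell)$ is generic in $\cC^\ell$ over $F_0$. For a proper subset $A \subsetneq \{1, \dots, \ell\}$, put
\[F_A = \overline{F_0(p_j : j \in A)},\]
and let $Z_A \subset \pp^3$ be the smallest closed subset defined over $F_A$ that contains $C$. Informally, $Z_A$ is swept out by moving $C$ in $W$ while holding the points indexed by $A$ fixed. Note that
\begin{equation}\label{nested}
Z_{A'} \subset Z_A \qquad \text{whenever } A \subset A'.
\end{equation}

\begin{lem}\label{dims}
For every $i \notin A$, the set $Z_A$ is the locus of $p_i$ over $F_A$. If $n \leq |A| < n+m$, it is an irreducible surface.
\end{lem}

\begin{proof}
The point $p_i$ is generic in $C$ over $\overline{F_A(c)}$. So a closed set defined over $F_A$ contains $p_i$ if and only if it contains $C$. This is the first assertion, and it shows that $Z_A$ is irreducible.

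Let $e_j$ be the dimension of the image of $\ev_j \colon \cC^j \to (\pp^3)^j$, with $e_0=0$. Any $j$ of our points form a generic point of the closure of this image over $F_0$. Hence for $|A| = j$ we have $\trdeg F_A/F_0 = e_j$ and $\trdeg F_A(p_i)/F_0 = e_{j+1}$, so the dimension of $Z_A$ is
\[\delta_j := e_{j+1} - e_j.\]
By \eqref{nested} and the inclusions $C \subset Z_A \subset \pp^3$,
\[3 \geq \delta_0 \geq \delta_1 \geq \dots \geq \delta_{\ell-1} \geq 1.\]
We have $e_j = 3j$ exactly when $j \leq n$, and $n < \ell$, so exactly $n$ of these terms equal $3$.

Two distinct irreducible curves of degree $d$ share at most $d^2$ points, by general projection and B\'ezout's theorem. Thus $\ev_\ell$ is generically injective, $e_\ell = \dim W + \ell$, and
\[\sum_{j=0}^{\ell-1} (\delta_j - 1) = \dim W = 2n+m.\]
The terms equal to $2$ are therefore exactly $\delta_n, \dots, \delta_{n+m-1}$.
\end{proof}

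The next step is where the hypothesis $m \geq 2$ is needed.

\begin{lem}\label{exchange}
The surfaces $Z_A$ with $n \leq |A| < n+m$ all coincide.
\end{lem}

\begin{proof}
Suppose that $A$ and $A'$ have size $n$ and differ by exchanging one element. Then $|A \cup A'| = n+1 < n+m$, so $Z_{A \cup A'}$ is a surface. By \eqref{nested} it lies in both of the irreducible surfaces $Z_A$ and $Z_{A'}$, which must then be equal. Any two sets of size $n$ are joined by a chain of exchanges. For a larger set $A$, apply \eqref{nested} to a subset of size $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{surface}]
Let $S \supset C$ be the common surface of Lemma \ref{exchange}. Scale its irreducible equation so that one coefficient is $1$, and let $F$ be the algebraic closure of the field generated over $F_0$ by the coefficients. Then $S$ is defined over $F$, and $F \subset F_A$ whenever $S = Z_A$.

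For $i \leq n+m$, take $A = \{1, \dots, n+m\} \smallsetminus \{i\}$. By Lemmas \ref{dims} and \ref{exchange}, $p_i$ is generic in $S$ over $F_A$. This field contains $F$ and the coordinates of the other $n+m-1$ points. Adding transcendence degrees, we conclude that
\begin{equation}\label{generic}
(p_1, \dots, p_{n+m}) \text{ is generic in } S^{n+m} \text{ over } F.
\end{equation}
Let $\phi \colon X \to S \subset \pp^3$ be a projective resolution of singularities defined over $F$.

\emph{Moving $C$ in $X$.} Let $V \subset W$ be the locus of $c$ over $F$. Lying in $S$ is a closed condition defined over $F$, so every curve of $V$ lies in $S$. By \eqref{generic}, $\phi$ is an isomorphism over a neighborhood of $p_1 \in C$. Hence $\cC|_V \to S$ lifts to a rational map $\cC|_V \dashrightarrow X$ defined over $F$. This map is regular on the generic fiber of $\cC|_V \to V$, because that fiber is a smooth curve and $X$ is projective. After replacing $V$ by a smooth dense open subset defined over $F$, which still contains $c$, we obtain a family of curves in $X$.

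The resulting map $C \to X$ is an embedding, since its composition with $\phi$ is one. By \eqref{generic}, the family passes through $n+m$ general points of $X$. Adjunction and Lemma \ref{sections} give
\[h^0(N_{C/X}) = h^0(K_C - K_X|_C) \geq n+m = \dim W - n.\]

\emph{Moving $X$ in $\pp^3$.} The pair $(X, \phi)$ is defined over a finitely generated extension of $F_0$. Spreading out, we realize it as a member of a family $(\cX \to B, \Phi)$ of surfaces in $\pp^3$ defined over $F_0$, with $B$ smooth. The image of $\cX^n \to (\pp^3)^n$ contains $(p_1, \dots, p_n)$, because these points lie on $S = \phi(X)$. By the definition of $n$, this tuple is generic in $(\pp^3)^n$ over $F_0$. So the family passes through $n$ general points, and Lemma \ref{sections} gives $h^0(K_X+4H) \geq n$.
\end{proof}

\section{Adjoint Series on the Surface}

We now take $C \subset X$ and $n$ as in Proposition \ref{numerics}. Write $K = K_X$, and set
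\[t = 2d-n \geq 1, \qquad s = h^0(X, K+2H).\]
Riemann--Roch on $X$ will bound $s$ from below, and the Brill--Noether theorem on $C$ will bound it from above.

The condition $\rho \geq 0$ implies $2d > g$, so \eqref{bounds} gives $h^0(N_{C/X}) \geq 2d+t > g$. A special line bundle has at most $g$ independent sections, so $N_{C/X}$ is nonspecial. Riemann--Roch and adjunction now give
\begin{equation}\label{degrees}
C^2 \geq 2d+t+g-1, \qquad (K+2H) \cdot C = 2g-2-C^2+2d \leq g-1-t.
\end{equation}
In particular the irreducible curve $C$ is nef, while $K \cdot C$ and $(K+2H-C) \cdot C$ are both negative. Therefore
\begin{equation}\label{noneffective}
h^0(X, K) = h^0(X, K+2H-C) = 0.
\end{equation}

\begin{lem}\label{lower}
We have $n \leq 6s+3$. If equality holds, then $H^2 = s+1$.
\end{lem}

\begin{proof}
By Riemann--Roch, $P(j) = \chi(K+jH)$ is a quadratic polynomial in $j$ with leading coefficient $H^2/2$. Consequently
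\[P(4) = 3P(0) - 8P(1) + 6P(2), \qquad H^2 = P(0) - 2P(1) + P(2).\]
Since $H$ is nef and big, the vanishing theorem gives $P(j) = h^0(K+jH)$ for $j \geq 1$. Thus $P(1) \geq 0$ and $P(2) = s$, and $P(4) \geq n$ by \eqref{bounds}. By \eqref{noneffective} we also have $P(0) = \chi(\O_X) = 1 - h^1(\O_X) \leq 1$. The first identity yields $n \leq 6s+3$. Equality forces $P(0)=1$ and $P(1)=0$, and then the second identity yields $H^2 = s+1$.
\end{proof}

\begin{lem}\label{upper}
We have $s(s+t) \leq g$.
\end{lem}

\begin{proof}
Let $L = (K+2H)|_C$. By \eqref{noneffective}, restriction from $H^0(X, K+2H)$ to $H^0(C,L)$ is injective, so $h^0(L) \geq s$. By \eqref{degrees},
\[h^1(L) = h^0(L) + g-1-\deg L \geq s+t.\]
The curve $C$ has general moduli, so the Brill--Noether theorem applies to $L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{numerics}]
Since $n \geq 4$, Lemma \ref{lower} shows that $s \geq 1$. Combining the two lemmas with $\rho \geq 0$ and $4d = 2n+2t$, we get
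\begin{equation}\label{chain}
3s(s+t) \leq 3g \leq 4d-12 \leq 12s+2t-6.
\end{equation}
The inequality between the outer terms can be rewritten as
\[(3s-2)\,t \leq 6 - 3(s-2)^2.\]
Its only solutions in positive integers are $s=1$ with $t \leq 3$, and $s=2$ with $t=1$. We substitute each of them into \eqref{chain}:
\[
\begin{array}{c|c|c}
(s,t) & \text{inequality \eqref{chain}} & (d,g,n) \\ \hline
(1,1) & 6 \leq 3g \leq 4d-12 \leq 8 & (5,2,9) \\
(1,2) & 9 \leq 3g \leq 4d-12 \leq 10 & \text{none} \\
(1,3) & 12 \leq 3g \leq 4d-12 \leq 12 & (6,4,9) \\
(2,1) & 18 \leq 3g \leq 4d-12 \leq 20 & (8,6,15)
\end{array}
\]
In the last row $n = 6s+3$, so $H^2 = 3$ by Lemma \ref{lower}, and $C^2 \geq 22$ by \eqref{degrees}. The Hodge index inequality would then give $66 \leq H^2C^2 \leq (H \cdot C)^2 = 64$. Only $(5,2,9)$ and $(6,4,9)$ remain.
\end{proof}

\end{document}
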